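\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Estimates for minimal Lagrangian surfaces]{A short proof of the gradient estimates for minimal Lagrangian surfaces of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Warren--Yuan interior Hessian and gradient estimates for the two dimensional special Lagrangian equation. One argument covers every phase, and yields a single explicit Hessian bound which implies both of theirs.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns interior estimates for the special Lagrangian equation in the plane,
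\begin{equation}\label{sLag}
\arctan\lambda_1+\arctan\lambda_2=\Theta .
\end{equation}
Here $\lambda_1,\lambda_2$ are the eigenvalues of $D^2u$ and the phase $\Theta\in(-\pi,\pi)$ is constant. By Harvey and Lawson [HL], the graph $(x,Du(x))$ of a solution is a minimal Lagrangian surface in $\mathbb{R}^2\times\mathbb{R}^2$, so a bound for $D^2u$ is a bound for the slope of that surface. Our main result is the following.

\begin{theorem}\label{T1}
Let $u$ be a smooth solution of \eqref{sLag} on $B_R(0)\subset\mathbb{R}^2$, and put $M=\sup_{B_R(0)}|Du|/R$. Then
\begin{equation}\label{main}
|D^2u(0)|\le 2M\exp\big(4+8M|\sin\Theta|\big).
\end{equation}
In particular, there is an absolute constant $C$ such that
\begin{equation}\label{WY}
|D^2u(0)|\le C\exp\big(CM^2\big)
\quad\text{and}\quad
|D^2u(0)|\le C\exp\Big(\frac{CM}{|\sin\Theta|^{3/2}}\Big),
\end{equation}
the latter for $\Theta\neq0$.
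\end{theorem}

The two bounds \eqref{WY} are Theorem 1.1 of Warren and Yuan [WY], who improved on estimates of Heinz [H] and Gregori [G]. Their proof combines a Jacobi inequality, a Poincar\'e type inequality and volume bounds, with separate arguments for phases near $0$ and near $\pm\pi$. For the Monge--Amp\`ere equation, which is the case $\Theta=\pi/2$, later proofs use a Pogorelov type computation [CHO], the partial Legendre transform with a modulus of convexity [Li], or a three-point maximum principle [HLT]. The exponents they give are quadratic in $M$. Shankar [S] obtained a non-explicit Hessian bound for special Lagrangian equations by doubling and compactness.

The closest earlier arguments are those of Ding [D, Theorem 5.1] and Mooney and Shankar [MS, Theorem 1.1]. In all dimensions, under conditions on the eigenvalues, they obtain an exponent linear in $M$ by rotating the graph and propagating a Harnack type inequality along it. In the plane, [MS] covers $0<\Theta<\pi/2$, with a constant depending on $\Theta$. Linear growth of the exponent is optimal, as observed in [WdY] and shown by an explicit example in [MS]; see Remark \ref{sharp}. Estimate \eqref{main} has this growth uniformly in the phase, and at $\Theta=0$ it becomes the linear estimate for harmonic functions.

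The same change of variables that proves Theorem \ref{T1} also bounds $M$ by the oscillation of $u$.

\begin{theorem}\label{T2}
Let $u$ be a smooth solution of \eqref{sLag} on $B_R(0)\subset\mathbb{R}^2$. Then
\begin{equation}\label{grad}
|Du(0)|\le\frac4R\osc_{B_R(0)}u .
\end{equation}
\end{theorem}

For a solution on $B_{3R}(0)$, applying \eqref{grad} on discs of radius $2R$ gives $\sup_{B_R(0)}|Du|\le\frac2R\osc_{B_{3R}(0)}u$, which implies Theorem 1.2 of [WY].

The idea of the proof is as follows. We use Lewy's coordinates $\xi$, familiar from [Le] and from Nitsche's proof of Bernstein's theorem [N]. Up to a dilation they are the rotated coordinates of [Y] and [WY]. The matrix $A=\partial x/\partial\xi$ is positive definite and has harmonic entries, and a large Hessian means that $A$ has a small eigenvalue. We follow the straight line in the $\xi$-plane in the direction of the corresponding eigenvector. The bound on $Du$ forces $x$ to travel a unit distance within a controlled time. By Harnack's inequality, the speed of $x$ stays below an exponential whose initial value is the square root of that eigenvalue. So the eigenvalue cannot be too small.

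The coordinates are classical, and the use of a Harnack inequality after rotation goes back to [D] and [MS]. What we add is the argument along this one line. It involves no Jacobi inequality, volume bound or covering, and the only elliptic theory needed is the mean value property of harmonic functions.

\medskip
\textbf{Notation.} $B_r(p)$ is the open disc of radius $r$ about $p$, and $B_r=B_r(0)$. For a matrix, $|\cdot|$ is the operator norm. We write $\theta_i=\arctan\lambda_i\in(-\pi/2,\pi/2)$. Replacing $u$ by $-u$ if necessary, we assume from now on that $0\le\Theta<\pi$.

\section{Preliminary inequalities}

For a smooth solution $u$ of \eqref{sLag} on $B_R$, define the Lewy map
\[
\Phi(x)=(1+\cos\Theta)\,x+\sin\Theta\,Du(x).
\]
We recall its properties, with proofs.

\begin{lemma}\label{L1}
The map $\Phi$ is a diffeomorphism of $B_R$ onto an open set $\Omega$. Let $X=\Phi^{-1}$ and $A=DX$. Then
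\begin{enumerate}
\item[(a)] $A$ is symmetric, $0<A<I$, and $\tr A=1$;
\item[(b)] $B_r(\Phi(p))\subset\Omega$ whenever $B_r(p)\subset B_R$;
\item[(c)] $X$ and $Y=Du\circ X$ are harmonic on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta_1+\theta_2=\Theta$,
\begin{equation}\label{trig}
\cos\Theta+\lambda_1\sin\Theta=\frac{\cos(\Theta-\theta_1)}{\cos\theta_1}=\frac{\cos\theta_2}{\cos\theta_1}=:\mu>0,
\end{equation}
and likewise $\cos\Theta+\lambda_2\sin\Theta=1/\mu$. So the symmetric matrix $D\Phi$ has eigenvalues $1+\mu$ and $1+1/\mu$. These exceed $1$ and their reciprocals add up to $1$. Integrating $D\Phi>I$ along a segment gives $(\Phi(q)-\Phi(p))\cdot(q-p)\ge|q-p|^2$, hence
\[
|\Phi(q)-\Phi(p)|\ge|q-p| .
\]
Thus $\Phi$ is a diffeomorphism onto an open set, and (a) holds. For $\rho<r$, the open set $\Phi(B_\rho(p))$ contains $\Phi(p)$, and its boundary $\Phi(\partial B_\rho(p))$ misses $B_\rho(\Phi(p))$. It therefore contains that disc, which gives (b). By (a),
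\[
\Delta X_i=\sum_j\partial_j\partial_jX_i=\sum_j\partial_j\partial_iX_j=\partial_i\tr A=0 .
\]
If $\Theta>0$, then $Y(\xi)$ is a linear combination of $\xi$ and $X(\xi)$, so it is harmonic too. If $\Theta=0$, then $u$ is harmonic and $Y(\xi)=Du(\xi/2)$.
\end{proof}

We also need two standard derivative bounds.

\begin{lemma}\label{L2}
Let $h$ be a smooth function on a disc $B_r(\xi)$.
\begin{enumerate}
\item[(a)] If $Dh$ is harmonic, then $|Dh(\xi)|\le\frac1r\osc_{B_r(\xi)}h$.
\item[(b)] If $h$ is positive and harmonic, then $|Dh(\xi)|\le\frac2r\,h(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho<r$ and any constant $c$, the mean value property of $Dh$ and the divergence theorem give
\[
|Dh(\xi)|\le\frac1{\pi\rho^2}\int_{\partial B_\rho(\xi)}|h-c| .
\]
For (a), take $c$ to be the midpoint of the range of $h$. For (b), take $c=0$ and use the mean value property of $h$. Then let $\rho\to r$.
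\end{proof}

\section{Proof of Theorem 1.1}

The rescaling $u(kx)/k^2$ preserves the equation, $M$ and $D^2u(0)$. So we may assume that $R=2$ and $|Du|\le2M<\infty$. Put $\xi_0=\Phi(0)$.

\medskip
\textbf{Bound for $D\Phi(0)$.} Let $\nu$ be a unit eigenvector for the smallest eigenvalue of $A(\xi_0)$, and set $a=\nu\cdot A\nu$ on $\Omega$. By Lemma \ref{L1}, $a$ is positive and harmonic, and
\[
a(\xi_0)=1/|D\Phi(0)|,\qquad |A\nu|^2=\nu\cdot A^2\nu\le a .
\]
Let $L$ be the first time at which the ray $\xi_0+s\nu$, $s\ge0$, leaves $\Phi(B_1)$. The curve $\gamma(s)=X(\xi_0+s\nu)$, $0\le s\le L$, runs in $\overline{B_1}$ from the origin to a point of $\partial B_1$. By the definition of $\Phi$,
\[
L=|\Phi(\gamma(L))-\Phi(0)|\le2+4M\sin\Theta .
\]
Since $B_1(\gamma(s))\subset B_2$, Lemma \ref{L1}(b) shows that $B_1(\xi_0+s\nu)\subset\Omega$. By Lemma \ref{L2}(b), $|Da|\le2a$ along the segment, so $a(\xi_0+s\nu)\le a(\xi_0)e^{2s}$. As $\gamma'=A\nu$, we get
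\[
1\le\int_0^L|\gamma'(s)|\,ds\le\sqrt{a(\xi_0)}\int_0^Le^s\,ds\le\sqrt{a(\xi_0)}\,e^L .
\]
That is,
\begin{equation}\label{DPhi}
|D\Phi(0)|\le e^{2L}\le\exp(4+8M\sin\Theta).
\end{equation}

\medskip
\textbf{Bound for $D^2u(0)$.} For every unit vector $\eta$, the function $\eta\cdot Y$ is harmonic on $B_2(\xi_0)\subset\Omega$ and has oscillation at most $4M$. Lemma \ref{L2}(a) gives $|DY(\xi_0)|\le2M$. Since $Du=Y\circ\Phi$,
\[
|D^2u(0)|\le|DY(\xi_0)|\,|D\Phi(0)|\le2M\exp(4+8M\sin\Theta).
\]
This is \eqref{main}. Its right side is at most $2e^{4+9M}$. Both bounds in \eqref{WY} follow, because $M\le M^2+1/4$ and $M\le M/|\sin\Theta|^{3/2}$. \qed

\begin{remark}\label{sharp}
The example of [MS, Theorem 1.3] shows that the exponent in \eqref{main} has the right order for each $\Theta\in(0,\pi)$. For $k\ge1$ and $x\in B_1$, put $b=e^{-k}\cos x_1$, $\rho=\sqrt{x_2^2+b^2}$ and $w=x_2\arsinh(x_2/b)-\rho$. Then
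\[
Dw=\big(\rho\tan x_1,\ \arsinh(x_2/b)\big),\qquad w_{22}=1/\rho,\qquad\det D^2w=1 .
\]
By \eqref{trig}, $u=(w-\frac12\cos\Theta\,|x|^2)/\sin\Theta$ solves \eqref{sLag} on $B_1$. It satisfies $M\sin\Theta\le k+5$ and $u_{22}(0)\sin\Theta\ge e^k-1$. Letting $k\to\infty$, we see that the number $8$ in \eqref{main} cannot be replaced by any number less than $1$, whatever constant is put in front.
\end{remark}

\section{Proof of Theorem 1.2}

Put $p=Du(0)$ and $\omega=\osc_{B_R}u$. If $\Theta=0$, Lemma \ref{L2}(a) applies to $u$ itself. Otherwise let
\[
t=\frac{\sin\Theta}{1+\cos\Theta}>0 .
\]
Then $I+tD^2u=D\Phi/(1+\cos\Theta)>0$, so for all $x,q\in B_R$,
\begin{equation}\label{semi}
u(q)\ge u(x)+Du(x)\cdot(q-x)-\frac{|q-x|^2}{2t}.
\end{equation}
As in [WY], we use this semiconvexity when it suffices, and the new coordinates when it does not.

\medskip
\textbf{Case $t|p|>R/2$.} Taking $x=0$ and $q=Rp/(2|p|)$ in \eqref{semi} gives
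\[
\omega\ge\frac{R|p|}2-\frac{R^2}{8t}\ge\frac{R|p|}4 .
\]

\medskip
\textbf{Case $t|p|\le R/2$.} Use the coordinates $z=x+tDu(x)=\Phi(x)/(1+\cos\Theta)$. By Lemma \ref{L1}(b), their range contains the disc $B_{R/2}(tp)$, and in the present case this disc lies in $B_R$. On it define
\[
v(z)=u(x)+\frac t2|Du(x)|^2 ,
\]
which is the Moreau envelope of $u$. Then $dv=Du\cdot(dx+t\,dDu)=Du\cdot dz$. Hence $Dv(z)=Du(x)$, which is harmonic in $z$ by Lemma \ref{L1}(c). Taking $q=z$ in \eqref{semi}, we find
\[
u(x)\le v(z)\le u(z),
\]
so the oscillation of $v$ on $B_{R/2}(tp)$ is at most $\omega$. Lemma \ref{L2}(a) now gives $|p|=|Dv(tp)|\le2\omega/R$.

In both cases \eqref{grad} holds. \qed

\end{document}
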